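\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\def\A{{\mathbf A}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\bY{{\mathbf Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Multivariate Rankin-Selberg integrals on $\GL_n\times\GL_k$ and $\GU(2,2)\times\GL_l$}
\author{Claude}
\date{Autonomous unpublished manuscript}

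\begin{abstract}
Pollack and Shah found multivariate integrals on $\GL_4$ and $\GU(2,2)$ for products of standard and exterior square $L$-functions. We show that in both cases the standard factors can be twisted by cusp forms of arbitrary rank, and that $\GL_4$ can be replaced by $\GL_n$. Our first integral represents the exterior square $L$-function of $\GL_n$ times any number of $\GL_n\times\GL_{k_i}$ convolutions, each in its own variable. The second represents the degree $6$ $L$-function of $\GU(2,2)$ times the degree $8l$ $L$-function of $\GU(2,2)\times\GL_l$. Central characters are unrestricted.
\end{abstract}

\maketitle

\section{Introduction}

A multivariate Rankin-Selberg integral pairs one cusp form with a kernel that depends on several complex parameters, and it produces several $L$-functions at independent points. Early examples are due to Bump and Friedberg \cite{bf} on $\GL_n$, to Bump, Friedberg and Ginzburg \cite{bfg} on symplectic similitude groups, and to Ginzburg--Hundley \cite{ginh} and Gan--Hundley \cite{gh} on groups of type $D$. Pollack and Shah \cite{ps} integrated a cusp form against two degenerate Eisenstein series. On $\PGL_4$ they obtained the $L$-functions of $\mathrm{Std}$, $\wedge^2$ and $\wedge^3$ in three variables. On $\mathrm{PGU}(2,2)$ they obtained those of $\mathrm{Std}$ and $\wedge^2$ in two variables.

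Their first theorem has since been extended to larger groups. Proving a conjecture of Ginzburg, Loh \cite{loh} represented on $\PGL_{2m}$ the product of $L(\pi,\wedge^2,w)$ with either two standard $L$-functions or a $\GL_{2m}\times\GL_2$ convolution. Ma \cite{ma} represented on $\PGL_{2m+1}$ its product with two standard $L$-functions, one of which may be taken for $\pi^\vee$. In all of these results the standard representation is twisted by data of total rank two. We remove this restriction, in the linear and in the unitary case.

Let $F$ be a number field with adeles $\A$. Cuspidal representations are taken to be unitary. For $\tau$ cuspidal on $\GL_k$, let $\Delta(\tau,c)$ be the Speh representation of $\GL_{kc}$. We write $I=_SL$ if, for factorizable data unramified outside a large finite set $S$ and in a domain of convergence, $I$ is the partial Euler product $L^S$ times local integrals at the places of $S$. Precise definitions of the integrals are in Sections \ref{sec:gl} and \ref{sec:gu}.

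\begin{theorem}\label{thm:gl}
Let $n\ge3$ and $c=\lceil n/2\rceil$. Let $\pi,\tau_1,\dots,\tau_r$ be cuspidal representations of $\GL_n,\GL_{k_1},\dots,\GL_{k_r}$, where $k=\sum k_i\ge2$, and let $\mu$ be a Hecke character. Let $I(\phi,s,z,w)$ be the integral (\ref{eq:I}), which pairs $\phi\in\pi$ with a Fourier coefficient of the Eisenstein series on $\GL_{kc}$ induced from $\bigotimes_i\Delta(\tau_i,c)|\det|^{z_i}$. It continues meromorphically in $(s,z,w)$, is nonzero for suitable data, and satisfies
\[I(\phi,s,z,w)=_S\frac{L(\pi,\wedge^2\otimes\mu,w)\prod_{i=1}^rL(\pi\times\tau_i,s+z_i)}{\prod_{i<j}\prod_{a=1}^cL(\tau_i\times\tau_j^\vee,z_i-z_j+a)}.\]
\end{theorem}

There are $r+1$ independent variables. For $n=4$ and $r=2$, the functional equation of the last factor turns the numerator into a product of $L$-functions of $\mathrm{Std}\times\tau$, $\wedge^2\otimes\mu$ and $\wedge^3\times\tau'$, with $\tau$ and $\tau'$ of any ranks. For even $n$ and $k=2$ we recover the integrals of \cite{ps} and \cite{loh}; see Remark \ref{rem:compare}.

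Now let $E/F$ be a quadratic extension, with quadratic character $\epsilon$.

\begin{theorem}\label{thm:gu}
Let $\pi$ be a generic cuspidal representation of $\GU(2,2)$, let $\sigma$ be a cuspidal representation of $\GL_l(\A_E)$ with $l\ge1$, and let $\mu$ be a Hecke character of $F$. Let $I(\phi,s,w)$ be the integral (\ref{eq:IU}), which pairs $\phi\in\pi$ with a Fourier-Jacobi coefficient of the Eisenstein series on $\GU(2l,2l)$ induced from $\Delta(\sigma,2)$. It converges away from the poles of the Eisenstein series involved, is nonzero for suitable data, and satisfies
\[I(\phi,s,w)=_S\frac{L(\pi,\wedge^2\otimes\mu,w)\,L(\pi\times\sigma,s+\frac12)}{L(\sigma,\As\otimes\epsilon,2s+1)\,L(\sigma,\As,2s+2)}.\]
\end{theorem}

For $l=1$ and trivial characters, the numerator is that of \cite[Theorem 1.2]{ps}.

The exterior square integrals of Jacquet--Shalika \cite{js} and Furusawa--Morimoto \cite{fm} depend on $\phi$ only through one Fourier coefficient. We construct a kernel whose pairing with $\phi$ returns this coefficient multiplied by a tensor product $L$-function, and then we apply their integrals. On $\GL_n$ the kernel exists for every partition of $n$ (Theorem \ref{thm:operator}). As a result, on $\GL_4$ the factor $\wedge^2$ can also be twisted in any rank, although only by a formal composition with a known integral (Remark \ref{rem:middle}). We do not treat such twists of $\wedge^2$ on $\GU(2,2)$.

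The Fourier coefficients in question are not unique models, so we obtain Euler products by the method of Piatetski-Shapiro and Rallis \cite{psr}. The use of Speh representations comes from the generalized doubling method \cite{cfgk} and the integrals Ginzburg and Soudry derived from it \cite{gs}. Our unitary kernel is the analogue of the symplectic one studied by Jin and Yan \cite{jy}, and for $l=1$ it is due to Qin \cite{qin}. For the partitions $(n)$ and $(1^n)$, our local integrals on $\GL_n$ are those of \cite{jpss} and of Ginzburg and Kaplan (see \cite{zel}). The main local tool is a formula for spherical functions of Speh representations as sums over chains of lattices. For earlier work on these functions in the standard models, see \cite{lm,aky,zel,gen}.

\section{Multivariate Rankin-Selberg integral for $\GL_n\times\GL_k$}\label{sec:gl}

Fix a nontrivial character $\psi$ of $F\backslash\A$, and write $[G]=G(F)\backslash G(\A)$. Groups act on the left, induction is normalized, and $\|g\|$ is a height. Automorphic forms are smooth but need not be finite under a maximal compact subgroup.

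Let $M=\bigoplus M_j$ be a $\mathbf Z$-graded vector space with an endomorphism $X$ of degree $1$. For an automorphic form $\xi$ on $\GL(M)$, put
\[N_M=1+\End(M)_{<0},\qquad\psi_M(u)=\psi(\tr Xu),\qquad\xi_M(g)=\int_{[N_M]}\xi(ug)\psi_M^{-1}(u)\,du.\]
Every $N_M$-orbit of flags contains exactly one graded flag $\cF$. Let $P$ be the stabilizer of $\cF$, with unipotent radical $N_P$. The trace pairing shows that
\begin{equation}\label{eq:flags}
\psi_M|_{N_M\cap N_P}=1\iff X\cF_i\subseteq\cF_i\ \ \forall i,\qquad\psi_M|_{N_M\cap P}=1\iff X\cF_i\subseteq\cF_{i-1}\ \ \forall i.
\end{equation}

Over a non-Archimedean field, let $I(\chi)=I(\chi_1,\dots,\chi_k)$ be the representation of $\GL_{kc}$ induced from the characters $\chi_i\circ\det$ of $\GL_c$. If $\tau_v$ is the unramified principal series attached to $\chi_1,\dots,\chi_k$, then $\Delta(\tau,c)_v=I(\chi)$ \cite{cfgk}.

\begin{lemma}\label{lem:small}
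Let $\dim M=kc$. The space of $(N_M,\psi_M)$-equivariant functionals on $I(\chi)$ is zero if $X^k\ne0$. It has dimension at most one if $X$ has Jordan type $(k^c)$.
\end{lemma}
\begin{proof}
Apply Bruhat theory \cite[\S6]{bz} to the $N_M$-orbits of flags with $k$ steps of size $c$. By (\ref{eq:flags}), an orbit supports a functional only if $X\cF_i\subseteq\cF_{i-1}$ for all $i$. This forces $X^k=0$. In type $(k^c)$ it forces $\cF_i=\ker X^i$, and this orbit supports at most one functional.
\end{proof}

We also use that, if $X$ has type $(k^c)$, the coefficient $\xi\mapsto\xi_M$ is nonzero and factorizable on $\Delta(\tau,c)$. When all Jordan blocks occupy the same degrees, this follows from \cite{gin,jl} and the local uniqueness in \cite[Theorem 4]{kc}. Other gradings are reduced to this one by \cite[\S8]{ggs2} for nonvanishing and by \cite[Theorem A]{ggs1} for uniqueness.

\subsection{Global construction}
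Let $\lambda=(\lambda_1\ge\dots\ge\lambda_c>0)$ be any partition of $n$, and suppose $k=\sum k_i\ge\lambda_1$. Let $M$ have the basis
\[e_{i,j}\qquad(1\le i\le c,\ -\lambda_i\le j<k-\lambda_i),\]
with $e_{i,j}$ in degree $j$. Let $Xe_{i,j}=e_{i,j+1}$, read as $0$ at the end of a row. Put $V=M_{<0}$, $V'=M_{\ge0}$ and $G=\GL(V)=\GL_n$. On $V=M/V'$, the map $X$ induces an endomorphism $X_V$ of type $\lambda$. For $\phi\in\pi$ set
\[\phi_\lambda(g)=\int_{[N_V]}\phi(ug)\psi_V(u)\,du.\]

Let $D$ have a basis of new symbols $e_{i,0}$, one for each $i$ with $\lambda_i=k$. Thus $C=M_0\oplus D$ has the basis $e_{1,0},\dots,e_{c,0}$, and $D=0$ if $k>\lambda_1$. Let $y_0:V\to D$ send $e_{i,-1}$ to $e_{i,0}$ if $\lambda_i=k$, and kill the other basis vectors.

Let $\xi$ be an Eisenstein series on $\GL(M)$ induced from $\bigotimes_i\Delta(\tau_i,c)|\det|^{z_i}$; for $r=1$ it is a twisted Speh form. Let $\Phi$ be a Schwartz function on $\Hom(V,D)(\A)$. Let $U\subseteq N_M$ be the unipotent radical for the blocks $V\oplus M_0,M_1,M_2,\dots$, and put
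\[\cK^+(g)=\sum_{y\in\Hom(V,D)}\Phi(yg)\int_{[U]}\xi(ug)\psi_M^{-1}(u)\,du\qquad(g\in G(\A)).\]
Fourier expansion along $1+\Hom(M_0,V)$ gives $\cK^+=\sum_{x\in\Hom(V,C)}\cK_x$. Our kernel is $\cK=\cK^+-\cK_0$. A superscript $t$ will denote the locus $|\det g|=t$. Define
\[Z_t=\int_{[G]^t}\phi(g)\cK(g)\,dg,\qquad Z(s)=\int_0^\infty Z_t\,t^{s+e}\,d^\times t,\qquad e=\frac{n-1-(k-1)c}{2}.\]

\begin{proposition}\label{prop:unfold}
Put $W(g)=\Phi(y_0g)\xi_M(g)$. Then
\[Z_t=\int_{N_V(\A)\backslash G(\A)^t}\phi_\lambda(g)W(g)\,dg.\]
The integral of $|W|$ against any fixed power of the height on this quotient is $O(t^{-B})$ for all large $B$. In particular $Z(s)$ converges for $\re s\gg0$.
\end{proposition}
\begin{proof}
A \emph{chain} is a sequence $x=(x_1,\dots,x_j)$ of linear maps
\[x_1:V^0\to C,\qquad x_i:V^{i-1}\to V^{i-2}/V^{i-1}\ \ (i\ge2),\qquad\text{where }V^0=V,\ V^i=\ker x_i.\]
Regrade $V$ by placing $V^{i-1}/V^i$ in degree $-i$ for $i<j$, and $V^{j-1}$ in degree $-j$. Let $M(x)$ be the resulting graded space $V\oplus V'$. Its endomorphism $X(x)$ is built from $x_j,\dots,x_2$, the $M_0$-component of $x_1$, and $X|_{V'}$. With $x_1^D$ the $D$-component of $x_1$, put $\cK_x(g)=\Phi(x_1^Dg)\xi_{M(x)}(g)$. For $j=1$ this is the term defined above.

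If $x_j$ is neither zero nor injective, expansion along $1+\Hom(V^{j-1}/V^j,V^j)$ gives $\cK_x=\sum_{x_{j+1}}\cK_{(x,x_{j+1})}$. So $\cK$ is a sum over chains with $x_1\ne0$ that stop at the first map which is zero or injective. The group $G(F)$ permutes these terms.

Suppose $x_j=0$. Then $R=1+\Hom(V/V^{j-1},V^{j-1})$ is the unipotent radical of a proper parabolic subgroup of $G$, and $\cK_x$ is left $R(\A)$-invariant. The stabilizer of $x$ contains $R$ as a normal subgroup. By cuspidality, the orbit of $x$ contributes zero.

Suppose $x_j$ is injective. Composition embeds $V^{i-1}/V^i$ in $C$; call the image $C_i$. By Lemma \ref{lem:small} at one unramified place, $\cK_x=0$ unless $X(x)^k=0$. This condition gives $C_i=0$ for $i>k$, and for $i\le k$ it says that $X^{k-i}$ kills the $M_0$-component of $C_i$. Hence
\[C_i\subseteq\langle e_{a,0}:\lambda_a\ge i\rangle.\]
On both sides the dimensions add up to $n$, so equality holds for every $i$. Such a chain amounts to a flag in $V$ together with isomorphisms of its quotients onto these fixed spaces. These chains form one $G(F)$-orbit, with stabilizer $N_V(F)$, and the term of the standard one is $W$. This gives the formula.

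It remains to justify the rearrangement. By reduction theory we may keep the finite part of $g$ in a compact set. Fix a lattice and Euclidean norms on $M\oplus D$, give subquotients the induced ones, and let $|x|$ be the largest norm of the $x_i$. Smoothness at the finite places shows that $\cK_x(g)=0$ unless the $x_i$ have bounded denominators. Since $V^i=\ker x_i$, induction on $i$ then bounds the height of the flag by a fixed power of $1+|x|$. It also shows that the number of chains of bounded norm grows polynomially. As $\xi$ has uniform moderate growth, integration by parts gives $\cK_x(g)\ll_B\|g\|^{B'}(1+|x|)^{-B}$ for every $B$. Thus $\sum_x|\cK_x|$ has moderate growth, while $\phi$ is rapidly decreasing.

Finally, let $a=(a_j)$ lie in $\prod\GL(V_j)(\A)$ and $\kappa$ in a compact set. In the same way, $W(a\kappa)$ is bounded by a power of $\|a\|$ times a Schwartz function of $a_{-1}$ and of the maps $a_{j+1}^{-1}Xa_j$ for $j<-1$. Since $X$ is injective on these $V_j$, we get $\|a\|^AW(a\kappa)\ll|\det a|^{-A'}\Psi(a)$, with $\Psi$ a Schwartz function on $\bigoplus\End(V_j)(\A)$. The stated bound follows.
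\end{proof}

\subsection{Unramified computation}
In this subsection $F$ is non-Archimedean, all data are unramified, and integral points have volume one. Let $\Lambda^\circ\subset M$ be the lattice spanned by the $e_{i,j}$. Its images in subquotients are called standard. For $\Lambda=g\Lambda^\circ$ write $|\Lambda|=|\det g|$ and $\chi_i(\Lambda)=\chi_i(\det g)$, and likewise in subquotients.

Put $M^{(i)}=M/\ker X^i$. There are projections $p:M^{(i-1)}\to M^{(i)}$ and injections $X:M^{(i)}\to M^{(i-1)}$. For a graded lattice $\Lambda=\bigoplus\Lambda_j$ define
\begin{equation}\label{eq:W}
W_\chi(\Lambda)=\rho_M(\Lambda)\sum\prod_{i=1}^k\frac{\chi_i(\Lambda^{(i-1)})}{\chi_i(\Lambda^{(i)})},\qquad\rho_M(\Lambda)=\prod_j|\Lambda_j|^{(k-1)c/2-\dim M^{(1)}_{<j}}.
\end{equation}
The sum is finite. It runs over the graded lattices $\Lambda^{(i)}\subset M^{(i)}$ with
\[\Lambda^{(0)}=\Lambda,\qquad p\Lambda^{(i-1)}\subseteq\Lambda^{(i)},\qquad X\Lambda^{(i)}\subseteq\Lambda^{(i-1)}.\]
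It is empty unless $X\Lambda\subseteq\Lambda$. So $W_\chi$ extends uniquely to a left $(N_M,\psi_M)$-equivariant, right $\GL(\Lambda^\circ)$-invariant function on $\GL(M)$, and $W_\chi(1)=1$. Lemma \ref{lem:formula} below identifies it with the spherical function of $I(\chi)$.

\begin{theorem}\label{thm:unram}
Let $\phi^\circ\in\pi_v$ be spherical and let $\Phi^\circ$ be the characteristic function of the integral points. Let $\ell$ be any $(N_V,\psi_V^{-1})$-equivariant functional on $\pi_v$ that is bounded on $G\phi^\circ$. For $\re s\gg0$,
\[\int_{N_V\backslash G}\ell(g\phi^\circ)\Phi^\circ(y_0g)W_\chi(g)|\det g|^{s+e}\,dg=\ell(\phi^\circ)\prod_{i=1}^kL(\pi_v\otimes\chi_i,s).\]
\end{theorem}
\begin{proof}
Let $\Gamma^\circ\subset V$ be the standard lattice, and write $\ell(g\Gamma^\circ)=\ell(g\phi^\circ)$. The integral is a sum over graded lattices $\Gamma\subset V$, each with measure $\prod_j|\Gamma_j|^{\dim V_{<j}-\dim V_{>j}}$. The function $W_\chi$ is evaluated at $\Lambda=\Gamma\oplus\Lambda^\circ_{\ge0}$.

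In a nonzero term, $X\Lambda\subseteq\Lambda$ and $y_0\Gamma$ is integral. Descending induction on the degree gives $\Gamma\subseteq\Gamma^\circ$. Each $\Lambda^{(i)}$ in (\ref{eq:W}) is then contained in the standard lattice, and is standard in degrees $\ge0$. The negative part of $M^{(i)}$ is $V/X_V^{k-i}V$. Taking preimages in $\Gamma^\circ$ therefore identifies the sequences $(\Lambda^{(i)})$ with the sequences of graded lattices
\[\Gamma=\Gamma^0\subseteq\Gamma^1\subseteq\dots\subseteq\Gamma^k=\Gamma^\circ,\qquad X_V\Gamma^i\subseteq\Gamma^{i-1}.\]
Since $\ker X$ lies in degrees $\ge-1$, we have $\dim M^{(1)}_{<j}=\dim V_{<j}$ for $j<0$. The integral thus equals
\begin{equation}\label{eq:chains}
\sum_{\Gamma^0\subseteq\dots\subseteq\Gamma^k}\tilde\ell(\Gamma^0)\prod_{i=1}^k\frac{\chi_i(\Gamma^{i-1})}{\chi_i(\Gamma^i)},\qquad\tilde\ell(\Gamma)=\ell(\Gamma)\,|\Gamma|^{s+\frac{n-1}2}\prod_j|\Gamma_j|^{-\dim V_{>j}}.
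\end{equation}

Let $\Gamma'$ be a graded lattice. The unramified Godement-Jacquet identity \cite{gj} says that
\[\sum_{\Gamma\subseteq\Gamma'}\ell(\Gamma)\chi_i(\Gamma)|\Gamma|^{s+\frac{n-1}2}=L(\pi_v\otimes\chi_i,s)\,\ell(\Gamma')\chi_i(\Gamma')|\Gamma'|^{s+\frac{n-1}2},\]
where the sum is over all sublattices. Those with a given associated graded lattice $\Gamma$ are the $(1+y)\Gamma$ with $y\in\Hom(\Gamma,\Gamma')_{<0}$. There are $\prod_j(|\Gamma'_j|/|\Gamma_j|)^{\dim V_{>j}}$ of them. Since $\ell((1+y)\Gamma)=\psi(-\tr X_Vy)\ell(\Gamma)$, their contributions cancel unless $X_V\Gamma'\subseteq\Gamma$, and are all equal in that case. Hence
\[\sum_{\substack{\Gamma\text{ graded}\\X_V\Gamma'\subseteq\Gamma\subseteq\Gamma'}}\tilde\ell(\Gamma)\frac{\chi_i(\Gamma)}{\chi_i(\Gamma')}=L(\pi_v\otimes\chi_i,s)\,\tilde\ell(\Gamma').\]
Apply this to the sums over $\Gamma^0,\dots,\Gamma^{k-1}$ in (\ref{eq:chains}), in that order.
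\end{proof}

\begin{lemma}\label{lem:formula}
Let $M$ be any graded space on which $X$ has type $(k^c)$, with $\Lambda^\circ$ spanned by a graded Jordan basis. Realize $I(\chi)$ using the stabilizer $P$ of the flag $(\ker X^i)$, with $\chi_i$ on the $i$-th quotient. The functional
\[J(f)=\int_{(N_M\cap P)\backslash N_M}f(u)\psi_M^{-1}(u)\,du,\]
defined for sufficiently dominant $\chi$, extends holomorphically to all unramified $\chi$. On the normalized spherical vector $f^\circ$,
\[J(gf^\circ)=b(\chi)^{-1}W_\chi(g),\qquad b(\chi)=\prod_{i<j}\prod_{a=1}^cL(\chi_i\chi_j^{-1},a).\]
Moreover, $W_\chi$ is symmetric in $\chi_1,\dots,\chi_k$.
\end{lemma}
\begin{proof}
We induct on $k$ using Godement sections, as in \cite{jac}. The case $k=1$ is trivial. Put $M'=M^{(1)}$, $d=kc$ and $d'=d-c$. For $f'\in I(\chi_2,\dots,\chi_k)$ and a Schwartz function $\Psi$ on $\Hom(M,M')$, the function
\[f(g)=\chi_1(\det g)|\det g|^{d'/2}\int_{\GL(M')}\Psi(h^{-1}pg)f'(h)\chi_1(\det h)^{-1}|\det h|^{-d/2}\,dh\]
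lies in $I(\chi)$. For spherical data, the Godement-Jacquet identity gives
\[f=f^\circ\prod_{j>1}\prod_{a=1}^cL(\chi_1\chi_j^{-1},a).\]

The stabilizer of $\ker X$ in $N_M$ maps onto $N_{M'}$, compatibly with the characters. Integrating over it first replaces $f'(h)$ by $J(hf')$. We also have $pN_M=p+\Hom(M,M')_{<0}$. Hence, for dominant $\chi$,
\begin{equation}\label{eq:rec}
J(gf)=\chi_1(\det g)|\det g|^{d'/2}\int_{N_{M'}\backslash\GL(M')}A(h,g)J(hf')\chi_1(\det h)^{-1}|\det h|^{-d/2}\,dh,
\end{equation}
where
\[A(h,g)=\int_{\Hom(M,M')_{<0}}\Psi(h^{-1}(p+y)g)\psi(-\tr Xy)\,dy.\]
If $h$ preserves the grading and $\kappa$ lies in a compact set, then $A(h\kappa,g)\ne0$ forces $h^{-1}p$ and $Xh$ to be bounded. As $p$ is surjective and $X:M'\to M$ is injective, (\ref{eq:rec}) is a finite sum. Every standard section is a finite sum of sections $f$ with $f'$ standard and $\Psi$ supported on $p\GL(\Lambda^\circ)$. This proves the continuation.

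Now take spherical data, and let $g$ and $h$ correspond to graded lattices $\Lambda$ and $\Lambda'$. Then $A(h,g)=0$ unless $p\Lambda\subseteq\Lambda'$ and $X\Lambda'\subseteq\Lambda$. In that case
\[A(h,g)=\prod_j|\Lambda'_j|^{\dim M_{>j}}|\Lambda_j|^{-\dim M'_{<j}}.\]
Insert this and the inductive formula into (\ref{eq:rec}). The powers of the $|\Lambda_j|$ give $\rho_M(\Lambda)$. The exponent of $|\Lambda'_j|$ is
\begin{multline*}
-\tfrac d2+\dim M_{>j}+(\dim M'_{<j}-\dim M'_{>j})+(\tfrac d2-c-\dim M^{(2)}_{<j})\\
=-c+\dim(\ker X)_{>j}+\dim(\ker X^2/\ker X)_{<j}.
\end{multline*}
This vanishes, because $X$ identifies the last space with $(\ker X)_{\le j}$. We obtain (\ref{eq:W}). For generic $\chi$, permuting the $\chi_i$ does not change the isomorphism class of $I(\chi)$, so the symmetry follows from Lemma \ref{lem:small}.
\end{proof}

\subsection{The Euler product}
Return to the number field. Let $m$ be the multiplicity of $\lambda_1$ in $\lambda$. The group $H=\GL_m$ acts on $M$ and $D$ through the index $i\le m$ of $e_{i,j}$. It preserves $V$ and commutes with $X$ and $y_0$. For $h\in H(\A)$, define $Z_t(h)$ and $Z(s,h)$ by translating $\phi$ and $\xi$ on the right by $h$, and replacing $\Phi(y)$ by $\Phi(h^{-1}yh)$. Put
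\[\eta(h)=\rho_M(h\Lambda^\circ)\,\delta_V(h)^{-1}\prod_i\omega_{\tau_i}(\det h)|\det h|^{k_iz_i},\]
where $\rho_M$ is formed with adelic absolute values, $\delta_V$ is the modulus on $N_V$, and $\omega_{\tau_i}$ is the central character. Let $b(z)$ be the denominator in Theorem \ref{thm:gl}, with $c$ now the number of parts of $\lambda$.

\begin{theorem}\label{thm:operator}
Suppose $\re(z_i-z_{i+1})\gg0$ for all $i$, and then $\re s\gg0$. There is a function $W_S=\prod_{v\in S}W_v$, depending only on $\xi$ and $\Phi$, such that for all $h\in H(\A)$
\[Z(s,h)=\eta(h)\frac{\prod_iL^S(\pi\times\tau_i,s+z_i)}{b^S(z)}\int_{N_V(F_S)\backslash G(F_S)}\phi_\lambda(hg)W_S(g)|\det g|^{s+e}\,dg.\]
\end{theorem}
\begin{proof}
Unfold the Eisenstein series in $\xi_M$. By (\ref{eq:flags}), only $X$-stable graded flags contribute. By Lemma \ref{lem:small}, $X^{k_i}$ must vanish on the $i$-th quotient. The only such flag is $\ker X^{k_1}\subset\ker X^{k_1+k_2}\subset\cdots$; let $Q$ be its stabilizer. Thus $\xi_M$ is an integral over $(N_M\cap Q)(\A)\backslash N_M(\A)$ of a factorizable section, formed from coefficients of type $(k_i^c)$ of the $\Delta(\tau_i,c)$.

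Let $v\notin S$. Let $\chi^i$ be the inducing characters of $\tau_{i,v}|\det|^{z_i}$, and put $\chi=(\chi^1,\dots,\chi^r)$. As $\tau_{i,v}$ is unitary and generic, $b(\chi^i)$ is finite. By Lemmas \ref{lem:small} and \ref{lem:formula}, the local Speh coefficients are the $W_{\chi^i}$. Computing $J$ in two stages shows that the local integral is $b(\chi)^{-1}\prod_ib(\chi^i)\cdot W_\chi$. This holds first for dominant $\chi$, and then by continuation in the $\chi^i$. Therefore
\[W(g)=b^S(z)^{-1}W_S(g_S)\prod_{v\notin S}\Phi^\circ_v(y_0g_v)W_{\chi_v}(g_v).\]

By Lemma \ref{lem:small}, an element $h\in H(F_v)$ multiplies the local functional by a scalar. By (\ref{eq:W}), the scalar is $W_\chi(h\Lambda^\circ)=\eta(h)\delta_V(h)$. Invariance under $H(F)$ and weak approximation give $\xi_M(hg)=\eta(h)\delta_V(h)\xi_M(g)$ for all $h\in H(\A)$. Conjugating $g$ by $h$ in Proposition \ref{prop:unfold} yields
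\begin{equation}\label{eq:Zh}
Z_t(h)=\eta(h)\int_{N_V(\A)\backslash G(\A)^t}\phi_\lambda(hg)W(g)\,dg.
\end{equation}
Integrate over $t$ and apply Theorem \ref{thm:unram} at one place $v\notin S$ after another, with the remaining variables fixed. Absolute convergence permits passage to the limit.
\end{proof}

Now take $\lambda=(2^m)$ if $n=2m$, and $\lambda=(2^m,1)$ if $n=2m+1$. The factor $\rho_M\delta_V^{-1}$ in $\eta$ is then $1$ or $|\det h|^{k-2}$, respectively. For odd $n$, put $\bar H=\GL_m$ and $\cE(h,w)=\mu(\det h)|\det h|^{w-1}$. For even $n$, put $\bar H=\PGL_m$ and let $\cE(h,w)$ be the mirabolic Eisenstein series attached to the section
\begin{equation}\label{eq:mir}
\mu(\det h)|\det h|^w\int_{\A^\times}\Psi((0,\dots,0,a)h)\,|a|^{mw}\mu^m\omega_\pi(a)\,d^\times a,
\end{equation}
where $\Psi$ is a Schwartz function on $\A^m$. The global integral is
\begin{equation}\label{eq:I}
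I(\phi,s,z,w)=\int_{[\bar H]}\eta(h)^{-1}Z(s,h)\cE(h,w)\,dh.
\end{equation}

Jacquet and Shalika \cite[\S\S5--7, 9]{js} show that
\[\mathcal P(\phi,w)=\int_{[\bar H]}\phi_\lambda(h)\cE(h,w)\,dh\]
converges away from the poles of $\cE$, is not identically zero, and satisfies $\mathcal P(\phi,w)=_SL(\pi,\wedge^2\otimes\mu,w)$. Convergence holds because $\phi_\lambda(hg)$ is bounded by any negative power of the height of $h\in[\bar H]$, times a power of $\|g\|$. By this bound and Proposition \ref{prop:unfold}, we may exchange the integrals over $h$ and $g$ when $\re s$ is large in terms of $z$ and $w$. Thus
\begin{equation}\label{eq:final}
I(\phi,s,z,w)=\frac{\prod_iL^S(\pi\times\tau_i,s+z_i)}{b^S(z)}\int_{N_V(F_S)\backslash G(F_S)}\mathcal P(g\phi,w)W_S(g)|\det g|^{s+e}\,dg.
\end{equation}
This proves the identity in Theorem \ref{thm:gl}.

Suppose the last integral vanishes for all $\xi$ and $\Phi$. Let $(x_1,x_2,\dots)$ be the standard chain. Translating $\xi$ by $1+\Hom(M_0,V)(F_S)$ and multiplying $\Phi$ by characters, we can multiply $W_S(g)$ by any additive character of $x_1g$. By Fourier inversion, the integral over the stabilizer of $x_1$ vanishes for all data. On that stabilizer, translation by $1+\Hom(V/V^1,V^1)$ multiplies $W_S$ by any character of $x_2g$. Continuing along the chain, we reach $\mathcal P(\phi,w)W_S(1)=0$, which is false for suitable data. So $I$ is not identically zero.

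\subsection{Meromorphic continuation}
The next lemma combines root exchange \cite[Lemma 7.1]{grs} with the deformation of gradings in \cite{ggs1}. We will also use it in Section \ref{sec:gu}. Suppose that the Lie algebra of a general linear or unitary group has two compatible gradings, called degree and weight, and that $X$ has degree $1$ and weight $0$. For real $\gamma$, define the $\gamma$-degree to be the degree minus $\gamma$ times the weight. Let $U_\gamma$ be the exponential of the part of $\gamma$-degree $<-\frac12$, and put
\[\xi^\gamma(g)=\int_{[U_\gamma]}\xi(ug)\psi(-\tr X\log u)\,du.\]

\begin{lemma}\label{lem:exchange}
Suppose the part of $\gamma$-degree $-\frac12$ is $\mathfrak y_+\oplus\mathfrak y_-$, where $\mathfrak y_+$ has positive and $\mathfrak y_-$ has negative weights. Suppose its intersection $\mathfrak r$ with $\ker\ad X$ lies in $\mathfrak y_+$. Then, for small $\varepsilon>0$, there is a form $\xi'$ in the same representation as $\xi$ such that
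\[\int_{[\mathfrak r]}\xi^{\gamma-\varepsilon}(\exp(y)g)\,dy=\delta(g)\,(\xi')^{\gamma+\varepsilon}(g)\]
for all $g$ that centralize $X$ and both gradings. Here $\delta$ is the modulus on $\mathfrak y_-$. If $\xi$ varies in a holomorphic family of Eisenstein series, then $\xi'$ can locally be chosen to do so.
\end{lemma}
\begin{proof}
The form $\tr(X[a,b])$ has radical $\mathfrak r$, vanishes on each of $\mathfrak y_\pm$, and puts $\mathfrak y_-$ and $\mathfrak y_+/\mathfrak r$ in duality. Also $U_{\gamma\pm\varepsilon}=U_\gamma\exp\mathfrak y_\pm$. By root exchange, the left side is
\[\int_{\mathfrak y_-(\A)}\xi^{\gamma+\varepsilon}(\exp(y)g)\,dy=\delta(g)\int_{\mathfrak y_-(\A)}\xi^{\gamma+\varepsilon}(g\exp y)\,dy.\]
By \cite{dm}, $\xi$ is a finite sum of convolutions $\alpha_i*\xi_i$ with $\alpha_i\in C_c^\infty(U_{\gamma+\varepsilon}(\A))$. The last integrand is then $\sum_i\hat\alpha_i(y)\xi_i^{\gamma+\varepsilon}(g\exp y)$, where the Fourier transforms $\hat\alpha_i$ are Schwartz functions independent of $g$. Take $\xi'=\sum_i\int\hat\alpha_i(y)\exp(y)\xi_i\,dy$. For families, apply \cite{dm} to the Fr\'echet space of sections of fixed level that are holomorphic on a polydisc.
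\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:gl}]
Define $I_t$ by (\ref{eq:I}) with $Z_t(h)$ in place of $Z(s,h)$, so that $I=\int_0^\infty I_t\,t^{s+e}d^\times t$. By (\ref{eq:Zh}) and the bounds above, $I_t$ is meromorphic in $(z,w)$ and rapidly decreasing as $t\to\infty$.

To study $t\to0$, let $X'$ equal $X$ on $V'$ and $0$ on $V$. Give $V$ degree and weight $0$. For $j\ge0$, give $e_{i,j}$ degree $j$ and weight $k-\lambda_i-1$. Then $U_0=U$. For $0\le\gamma\le1$, the rows of $V'$ span nested intervals of $\gamma$-degrees, all containing $0$. By the Clebsch-Gordan rule, every Jordan block of $\ad X'$ also spans an interval containing $0$. So $\ker\ad X'$ has no vectors of negative $\gamma$-degree. Vectors of weight zero have integral degree. Hence Lemma \ref{lem:exchange} applies with $\mathfrak r=0$ at each of the finitely many jumps of $U_\gamma$. It replaces $U_0$ by $U_1$, equivariantly for $G\times H$.

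On the dual space $M^*$, the group $U_1$ has the same form as $U$. Apply Poisson summation to the sum over $y$ as well. Up to powers of $|\det g|$ and $|\det h|$, the kernel $\cK^+$ becomes a kernel of the same kind for the contragredient representations, evaluated at the inverse transposes of $g$ and $h$. Therefore
\[I_t=t^aI^\vee_{1/t}+D_t,\]
where $a$ is a constant, $I^\vee_t$ is rapidly decreasing as $t\to\infty$ by (\ref{eq:Zh}) for the dual kernel, and $D_t$ comes from the two terms $\cK_0$. These terms are integrals of constant terms along parabolic subgroups with Levi factor $\GL(V)\times\GL(V')$. So $D_t$ is annihilated by an operator $\prod_j(t\frac d{dt}-a_j(z))$ with each $a_j$ affine in $z$. Its Mellin transform over $(0,1)$ is thus meromorphic in $(s,z,w)$, and so is $I$.
\end{proof}

\begin{remark}\label{rem:compare}
Let $n=2m$ and $k=2$. Then $\cK(g)=\xi(g)\sum_{y\ne0}\Phi(yg)$, and only the $y$ of rank $m$ contribute. Exchanging the integrals gives $I=\int_{[\PGL_n]}\phi(g)\xi(g)E_Q(g)\,dg$, where
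\[E_Q(g)=|\det g|^{s+e}\int_{[\GL_m]}\sum_{\operatorname{rank}y=m}\Phi(h^{-1}yg)\,|\det h|^{-2(s+e)}\eta(h)^{-1}\cE(h,w)\,dh\]
is a degenerate Eisenstein series for the Levi subgroup $\GL_m\times\GL_{m-1}\times\GL_1$. Up to the normalization and a functional equation of $E_Q$, this is the integral of \cite{loh}. For $m=2$ and trivial characters $\tau_1,\tau_2,\mu$, it is that of \cite{ps}.
\end{remark}

\begin{remark}\label{rem:middle}
For $\lambda=(1^n)$ we have $H=G$ and $\phi_\lambda=\phi$. So Theorem \ref{thm:operator} can be followed, as in (\ref{eq:final}), by any period of $\phi$ against a function of moderate growth on a semisimple subgroup. For $\pi$ on $\PGL_4$, pull back along $\SO_6\to\PGL_4$ and use the $\SO_6\times\GL_{k'}$ integral of \cite{kap}. The factor $L(\pi,\wedge^2\otimes\mu,w)$ is then replaced by the twist of $\wedge^2$ by a cuspidal representation of $\GL_{k'}$, divided by the normalizing factor of that integral. This works for every $k'\ge2$, at the cost of taking $c=4$.
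\end{remark}

\section{Two-variable Rankin-Selberg integral for $\GU(2,2)\times\GL_l$}\label{sec:gu}

We construct the kernel on $\GU(m,m)$ for every even $m$. Genericity and the condition $m=2$ are needed only in Section \ref{sec:end}.

\subsection{Notation}
Let $V$ be a Hermitian space over $E$ of even dimension $m$. Let $\Sigma_{2r}$ be the symplectic $F$-space with basis $e_j$, for $j\in\frac12+\mathbf Z$ and $|j|<r$, whose nonzero pairings are $\langle e_{-j},e_j\rangle=(-1)^{j-1/2}$. Form the skew-Hermitian spaces
\[Y=V\otimes\Sigma_2,\qquad\bY=Y\oplus(V\otimes\Sigma_{2l-2}).\]
Put $G=\UU(Y)$, and let $H=\GU(V)$ act on both summands of $\bY$. Grade $\bY$ by placing $Y$ in degree $0$, and the subspace $V_j=V\otimes e_j$ of the second summand in degree $j$. Let $X$ vanish on $Y$ and send $e_j$ to $e_{j+1}$ on the second summand. Let $U$ be the exponential of the part of $\operatorname{Lie}\UU(\bY)$ of negative degree. For $l\ge2$, the part of degree $-\frac12$ is $\Hom_E(Y,V_{-1/2})$. For $l=1$, $U$ is trivial.

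Let $\cL_0\subset Y$ be a Lagrangian, with stabilizer $\GL(\cL_0)N$ in $G$. Let $U^1\subseteq U$ consist of the elements whose component of degree $-\frac12$ kills $\cL_0$. For $x\in\Hom_E(\cL_0,V)$, let $\tilde x$ be an element of degree $\frac12$ in the Lie algebra that extends $x:\cL_0\to V_{1/2}$. As $m$ is even, there is a Weil representation $\omega$ of $U\rtimes G$ with trivial splitting character. It acts on Schwartz functions on $\Hom_E(\cL_0,V)(\A)$ by
\begin{align*}
\omega(u)\Phi(x)&=\psi(-\tr(X+\tilde x)\log u)\,\Phi(x)&&(u\in U^1),\\
\omega(a)\Phi(x)&=|\det a|_E^{m/2}\,\Phi(xa)&&(a\in\GL(\cL_0)),\\
\omega(n)\Phi(x)&=\psi_x(n)\,\Phi(x)&&(n\in N),
\end{align*}
and $U/U^1$ translates the variable $x$. Here $\psi_x$ is the character attached to the pullback by $x$ of a fixed nonzero multiple of the form on $V$. The theta function $\theta(g)=\sum_x\omega(g)\Phi(x)$ can be computed with any $\cL_0$.

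The standard choices are
\[\cL_0=V\otimes e_{-1/2}\subset Y,\qquad\cL=\cL_0\oplus\bigoplus_{j>0}V_j,\qquad x_0=\mathrm{id}:\cL_0\to V.\]
In this model $\omega$ extends to $H$ by $\omega(h)\Phi(x)=\Phi(h^{-1}xh)$. The group $H$ fixes $\psi_{x_0}$. For $\phi$ in a cuspidal representation $\pi$ of $\GU(Y)$, put
\[\phi_V(g)=\int_{[N]}\phi(ng)\psi_{x_0}(n)\,dn.\]

\subsection{$L$-functions}
Let $v\notin S$, split or inert; we include the dyadic places in $S$. The spherical vector of $\pi_v$ generates an irreducible representation of $G(F_v)$, attached to unramified characters $\beta_1,\dots,\beta_m$ of $E_v^\times$. For an unramified character $\chi$ of $E_v^\times$, with Galois conjugate $\bar\chi$, put
\[L(\pi_v\times\chi,s)=\prod_{j=1}^mL_E(\beta_j\chi,s)L_E(\bar\beta_j^{-1}\chi,s),\qquad d(\chi)=\prod_{a=1}^mL(\chi|_{F_v^\times}\epsilon^{m-a},a).\]
If $\sigma_v$ is induced from $\chi_1,\dots,\chi_l$, then $L(\pi_v\times\sigma_v,s)=\prod_iL(\pi_v\times\chi_i,s)$. The Asai factors are
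\[L(\sigma_v,\As\otimes\epsilon^a,s)=\prod_iL(\chi_i|_{F_v^\times}\epsilon^a,s)\prod_{i<j}L_E(\chi_i\bar\chi_j,s).\]
For $m=2$, $L(\pi,\wedge^2\otimes\mu,w)$ is the degree $6$ $L$-function of \cite[\S2]{fm}, which is also the one used in \cite{ps}.

\subsection{The global integral}
Let $\xi(\cdot,s)$ be the Eisenstein series on $\GU(\bY)$ attached to a section $f$ induced from the representation
\[p\longmapsto\Delta(\sigma,m)(p_\cL)\,\bigl(|\det p_\cL|_E\,|\nu(p)|^{-lm}\bigr)^s\]
of the stabilizer of $\cL$. Here $p_\cL$ is the restriction to $\cL$, and $\nu$ is the similitude. Define
\[Z(s,h)=\int_{[G]}\phi(gh)\int_{[U]}\xi(ugh,s)\theta(ugh)\,du\,dg\qquad(h\in H(\A)).\]
This converges away from the poles of $\xi$.

Place $\cL_0$ in degree $-\frac12$. Then $x_0$ and $X$ give $\cL$ an endomorphism of degree one and type $(l^m)$. The stabilizer $U_\cL$ of $\cL$ in $U$ maps isomorphically onto the group $N_\cL$ of Section \ref{sec:gl}. Let $f_\cL$ be the corresponding Fourier coefficient of $f$, formed with $\psi\circ\tr_{E/F}$.

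\begin{proposition}\label{prop:unfoldU}
For $\re s\gg0$,
\[Z(s,h)=\omega_\sigma(\det h)\int_{N(\A)\backslash G(\A)}\phi_V(hg)\int_{U_\cL(\A)\backslash U(\A)}f_\cL(ug,s)\,\omega(ug)\Phi(x_0)\,du\,dg.\]
If $\phi_V(hg)$ is replaced by a fixed power of the height of $g$, the right side still converges absolutely for $\re s\gg0$.
\end{proposition}
\begin{proof}
First let $h=1$. The Eisenstein series is a sum of terms $f^{\cL'}$ indexed by the Lagrangians $\cL'\subset\bY$. Each $U(F)$-orbit contains one graded Lagrangian
\[\cL'=\cL'_0\oplus\bigoplus_jT_j\otimes e_j,\qquad T_j\subseteq V,\quad T_{-j}=T_j^\perp.\]
Put $T=T_{-1/2}$, or $T=0$ if $l=1$. Write $\theta$ in the model attached to $\cL'_0$, and put $U'=U_{\cL'}\cap U^1$. The quotient $U_{\cL'}/U'=\Hom_E(\cL'_0,T)$ translates the index $x$ of the theta series. So the integral over $[U]$ is the sum, over $\cL'$ and over $x$ modulo $\Hom_E(\cL'_0,T)$, of
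\[\cK_{\cL',x}(g)=\int_{U'(\A)\backslash U(\A)}f'(ug)\,\omega(ug)\Phi(x)\,du,\]
where
\[f'(g)=\int_{[U']}f^{\cL'}(ug)\psi(-\tr(X+\tilde x)\log u)\,du.\]
For $\re s\gg0$ the sum converges absolutely and has moderate growth. Indeed, taking absolute values in the theta series costs only a fixed power of the height of the Lagrangian.

Let $K=x^{-1}(T)$, and choose the representative $x$ to vanish on $K$. Suppose that $K\ne0$ and $f'\ne0$. We claim that $f'$ is invariant under the adelic points of the subgroup $1+\Hom(\cL'_0/K,K)$ of $\GL(\cL')$. For $l=1$ this is clear, since $\Delta(\sigma,m)$ is a character.

Let $l\ge2$. The character defining $f'$ must be trivial on the elements of $U'$ that act trivially on $\cL'$. So $X$ and $\tilde x$ preserve $\cL'$; in particular $T_j\subseteq T_{j+1}$. Regrade $\cL'$ so that its part of degree $-\frac12$ is $B=T\oplus\cL'_0$. Then $X$ and $x$ define an endomorphism $X'$ of degree one, and $U'$ maps onto $N_{\cL'}$. Thus $f'$ is the coefficient of $\Delta(\sigma,m)$ attached to $X'$. Lemma \ref{lem:small} gives $X'^l=0$, so $T_j=0$ for $j<-\frac12$. The kernels of $X'$ and of $X'^{l-1}$ on $B$ both equal $K$. Expand $f'$ along $1+\Hom(B/K,K)$. A nontrivial character adds a nonzero map $K\to B/K$ to $X'$, which makes the $l$-th power nonzero. By Lemma \ref{lem:small}, only the trivial character occurs. This proves the claim.

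Let $R\subset G$ be the unipotent radical of the stabilizer of $K$. It preserves $\cL'$, and acts on it through $1+\Hom(\cL'_0/K,K)$. It fixes the functional $\Phi\mapsto\Phi(x)$, because $x$ kills $K$. Hence $\cK_{\cL',x}$ is left $R(\A)$-invariant. The stabilizer of the index $(\cL',x)$ contains $R$ as a normal subgroup, so its orbit contributes zero by cuspidality.

If $K=0$, then $T=0$ and $x$ is invertible. For a nonzero term, $T_j\subseteq T_{j+1}$ then gives $T_j=0$ for all $j<0$. These pairs form the $G(F)$-orbit of $(\cL,x_0)$, whose stabilizer is $N(F)$. This gives the formula for $h=1$.

For general $h$, translate the data by $h$, and conjugate $u$ and $g$ by $h$. All the modulus characters are trivial on $H$, and $\omega(h)$ fixes evaluation at $x_0$. Finally, $f_\cL(hg)=\omega_\sigma(\det h)f_\cL(g)$, by the argument preceding (\ref{eq:Zh}).

For convergence, represent $U_\cL\backslash U$ by Hermitian matrices $u$ in the unipotent radical opposite to the stabilizer of $\cL$. Let $\mathsf h(u)$ be the height of the vector of all minors of $u$. For $a\in\GL(\cL_0)(\A)$ and $\kappa$ in a compact set,
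\[f_\cL(au\kappa,s)\ll|\det a|_E^{\re s}\,\mathsf h(u)^{A-\re s}\,\|a\|^A,\]
with $A$ independent of $s$. Also, $\omega(au\kappa)\Phi(x_0)$ is bounded by $|\det a|_E^{m/2}$ times a Schwartz function of $a+x(u)$, where $\pm x(u)$ is the block of $u$ of degree $-\frac12$. The adjacent diagonal block of degree $0$ vanishes, so at each place the minors of $x(u)$ are bounded by $\mathsf h_v(u)^{1/2}$. These bounds give the last assertion.
\end{proof}

\subsection{Unramified calculation}
Work over $F_v$ with $v\notin S$, and let $q$ be the size of the residue field. Let $\ell$ be an $(N,\psi_{x_0}^{-1})$-equivariant functional on $\pi_v$ that is bounded on $G\phi^\circ$. For unramified characters $\chi_1,\dots,\chi_l$ of $E_v^\times$, let $f_\chi$ be the normalized spherical section induced from the function $W_\chi$ on $\GL(\cL)$. At a split place, $W_\chi$ and $b(\chi)$ are products over the two places of $E$. Put
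\[Z(\chi)=\int_{N\backslash G}\ell(g\phi^\circ)\int_{U_\cL\backslash U}f_\chi(ug)\,\omega(ug)\Phi^\circ(x_0)\,du\,dg.\]

\begin{theorem}\label{thm:unramU}
After all the $\chi_i$ are multiplied by a sufficiently large power of $|\cdot|_E$,
\[Z(\chi)=\ell(\phi^\circ)\,\frac{\prod_iL(\pi_v\times\chi_i,\frac12)}{\prod_id(\chi_i)\prod_{i<j}\prod_{a=1}^mL_E(\chi_i\bar\chi_j,a)}.\]
\end{theorem}
\begin{proof}
The case $l=1$ is part of Lemma \ref{lem:rankone} below. For $l\ge2$ we combine a functional equation with a power series expansion, in the spirit of \cite{sou}. Write $\chi_i=\chi_i^0|\cdot|_E^{s_i}$ and $y_i=q^{-s_i}$. Let $R$ be $Z(\chi)$ divided by the displayed fraction.

\emph{Expansion in $y_1,\dots,y_{l-1}$.} Let $f^\flat$ be the spherical vector induced from the stabilizer of the flag in $\cL$ with successive quotients $V_{l-3/2},\dots,V_{1/2},\cL_0$, which carry $\chi_1,\dots,\chi_l$ in this order. For $\re s_1\gg\dots\gg\re s_l\gg0$, Lemma \ref{lem:formula} gives the absolutely convergent expression
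\begin{equation}\label{eq:flat}
Z(\chi)=b(\chi)\int_U\int_{N\backslash G}\ell(g\phi^\circ)f^\flat(gu)\,\omega(gu)\Phi^\circ(x_0)\,dg\,du.
\end{equation}
Take the Iwasawa decomposition of $u$ for the parabolic subgroup opposite to $U$. Let $(a_1,\dots,a_{l-1},g_u)$, with $g_u\in G$, be its Levi component, and write $|\det a_i|_E=q^{-\alpha_i}$. Up to a factor independent of $g$, $\chi_l$ and the $s_i$,
\[f^\flat(gu)=y_1^{\alpha_1}\cdots y_{l-1}^{\alpha_{l-1}}\,f^\circ_{\chi_l}(gg_u),\]
with $f^\circ_{\chi_l}$ as in Lemma \ref{lem:rankone}. The partial sums $\alpha_1+\dots+\alpha_j$ are nonnegative. Each value of $\alpha$ is taken on a compact set, and $\alpha=0$ exactly on the integral points of $U$.

Hence $R$ expands as a series $\sum_\alpha R_\alpha(\chi_l)y_1^{\alpha_1}\cdots y_{l-1}^{\alpha_{l-1}}$ over this cone. Apart from $d(\chi_l)/L(\pi_v\times\chi_l,\frac12)$, the normalizing factors involve $\chi_l$ only through the products
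\[L_E(\chi_i\chi_l^{-1},a)L_E(\chi_i\bar\chi_l,a)\qquad(i<l).\]
These are invariant under $\chi_l\mapsto\bar\chi_l^{-1}$. So each $R_\alpha$ is a finite sum of the functions $R(g',\Phi,\chi_l)$ of Lemma \ref{lem:rankone}, with invariant Laurent polynomials as coefficients. By that lemma, $R_\alpha$ is a Laurent polynomial in $y_l$, and
\begin{equation}\label{eq:inv}
R_\alpha(\chi_l)=R_\alpha(\bar\chi_l^{-1}),\qquad R_0=\ell(\phi^\circ).
\end{equation}

\emph{Symmetry.} By Lemma \ref{lem:formula}, $W_\chi(\Lambda)$ is a symmetric Laurent polynomial in the parameters of the $\chi_i$. By (\ref{eq:W}), its coefficients are nonnegative. The absolute convergence of (\ref{eq:flat}) for the characters $|\chi_i|$ therefore allows us to integrate its monomials separately. So the Laurent expansion of $Z(\chi)$ in $y_1,\dots,y_l$ is symmetric in the pairs $(\chi_i^0,y_i)$. It contains no negative power of $y_1$, since $\alpha_1\ge0$ on the cone. Thus $Z(\chi)$, and with it $R$, is a symmetric power series in $y_1,\dots,y_l$.

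In particular, $R_\alpha$ contains no negative power of $y_l$, whatever $\chi_l^0$ may be. By (\ref{eq:inv}) it contains no positive power either. So $R$ is independent of $y_l$, and by symmetry of every $y_i$. Hence $R=R_0=\ell(\phi^\circ)$. This is an identity of power series. It applies in the range of the theorem because the estimate in Proposition \ref{prop:unfoldU}, applied to the $|\chi_i|$, justifies termwise integration there as well.
\end{proof}

\begin{lemma}\label{lem:rankone}
Let $\chi=\chi^0|\cdot|_E^s$ be an unramified character of $E_v^\times$. Let $f^\circ_\chi$ be the normalized spherical vector in the representation $I_G(\chi)$ of $G$ induced from $\chi\circ\det$ on $\GL(\cL_0)$. For $g'\in G$ and a Schwartz function $\Phi$, put
\[R(g',\Phi,\chi)=\frac{d(\chi)}{L(\pi_v\times\chi,\frac12)}\int_{N\backslash G}\ell(g\phi^\circ)f^\circ_\chi(gg')\,\omega(g)\Phi(x_0)\,dg\qquad(\re s\gg0).\]
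This is a Laurent polynomial in $q^{-s}$. It is invariant under $\chi\mapsto\bar\chi^{-1}$, and $R(1,\Phi^\circ,\chi)=\ell(\phi^\circ)$.
\end{lemma}
\begin{proof}
Let $Y^-$ be $Y$ with the opposite form. Let $I^\square(\chi)$ be the degenerate principal series of $\UU(Y\oplus Y^-)$ attached to the diagonal Lagrangian. For a section $f$, put
\[Z^\square(f)=\int_Gf(g,1)\,\ell(g\phi^\circ)\,dg.\]
Since $f(\cdot,1)$ is left invariant under a compact open subgroup, $\ell$ may be replaced here by a smooth functional. So this is a doubling integral. Put $d_+(\chi)=d(\chi|\cdot|_E^{m/2})$. We use three facts from the doubling method \cite{li,lr,yam}.
\begin{enumerate}
\item $Z^\square(f)/L(\pi_v\times\chi,\frac12)$ is a Laurent polynomial if $f$ is polynomial in $q^{\pm s}$.
\item The functional $d(\chi)d_+(\chi)Z^\square/L(\pi_v\times\chi,\frac12)$ takes the value $\ell(\phi^\circ)$ on the normalized spherical section.
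\item This functional is preserved by the intertwining operator $\mathcal M:I^\square(\chi)\to I^\square(\bar\chi^{-1})$ that matches the normalized spherical sections.
\end{enumerate}

Next we take a Fourier-Jacobi coefficient, following Ikeda \cite{ike}. Let $\cL_0^-$ and $N^-$ be the copies of $\cL_0$ and $N$ for $Y^-$. If a Lagrangian meets $\cL_0^-$ nontrivially, then $\psi_{x_0}$ is nontrivial on its stabilizer in $N^-$, since $V$ is nondegenerate. So only the open cell of Lagrangians with zero intersection contributes to the twisted Jacquet module of $I^\square(\chi)$. Integration over $N^-$ on this cell identifies the module with $I_G(\chi)\otimes\omega$, as a representation of the Jacobi group. Call the quotient map $\mathcal J$, and regard $f_1\otimes\Phi$ as the function $(g,x)\mapsto f_1(g)\omega(g)\Phi(x)$. The diagonal is the point of the open cell with coordinate $x_0$, so for $\re s\gg0$
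\[\mathcal Jf(g,x_0)=\int_Nf(g,n)\psi_{x_0}(n)\,dn.\]
As $f(g,n)=f(n^{-1}g,1)$, it follows that
\begin{equation}\label{eq:dbl}
\int_{N\backslash G}\ell(g\phi^\circ)\,\mathcal Jf(g,x_0)\,dg=Z^\square(f).
\end{equation}

The image of the spherical section is fixed by the integral points of the Jacobi group, so it is a multiple of $f_\chi^\circ\otimes\Phi^\circ$. The multiple is the Siegel series of a unimodular form, which equals $d_+(\chi)^{-1}$ \cite[\S13]{shi}. Together with (2), this gives $R(1,\Phi^\circ,\chi)=\ell(\phi^\circ)$.

By the Stone-von Neumann theorem, $\mathcal M$ induces on Jacquet modules a map $\mathcal M'\otimes1$, with $\mathcal M'$ equivariant for $G$. The spherical case shows that $\mathcal M'f^\circ_\chi=d_+(\chi)d_+(\bar\chi^{-1})^{-1}f^\circ_{\bar\chi^{-1}}$. The same holds for the translates by $g'$. Now (3) and (\ref{eq:dbl}) give the invariance of $R$.

Finally, $(g'f^\circ_\chi)\otimes\Phi$ is the image of a polynomial section supported on the open cell. By (1), $R$ is rational in $q^{-s}$, and its poles are among those of $d(\chi)$. At such a pole $|\chi(\varpi)|>1$, where $\varpi$ is a uniformizer of $F_v$. By invariance we must also have $|\chi(\varpi)|<1$. So there are no poles.
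\end{proof}

Apply Theorem \ref{thm:unramU} to the inducing characters of $\sigma_v|\det|_E^s$, one place at a time. For every even $m$, every cuspidal $\pi$ and $\re s\gg0$, we obtain
\begin{equation}\label{eq:operatorU}
Z(s,h)=\frac{\omega_\sigma(\det h)\,L^S(\pi\times\sigma,s+\frac12)}{\prod_{a=1}^mL^S(\sigma,\As\otimes\epsilon^{m-a},2s+a)}\int_{N(F_S)\backslash G(F_S)}\phi_V(hg)W_S(g,s)\,dg.
\end{equation}
Here $W_S$ is the product over $v\in S$ of the local inner integrals in Proposition \ref{prop:unfoldU}.

\subsection{Proof of Theorem \ref{thm:gu}}\label{sec:end}
Let $m=2$ and let $V$ be split. We may take $V=F^2\otimes E$, with a form that is a purely imaginary multiple of the determinant pairing, so that $\GL_{2/F}\subset H$. Let $\cE(h,w)$ be the Eisenstein series on $\GL_2$ attached to (\ref{eq:mir}), with $\omega_\pi$ restricted to $\A^\times$. Define
\begin{equation}\label{eq:IU}
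I(\phi,s,w)=\int_{[\PGL_2]}\omega_\sigma(\det h)^{-1}Z(s,h)\cE(h,w)\,dh.
\end{equation}

\emph{Convergence.} Let $h_t=\operatorname{diag}(t,t^{-1})$, with $t>0$ embedded at the Archimedean places. It suffices to show that $Z(s,h_t)$ decreases rapidly as $t\to\infty$, for all data and locally uniformly in $s$. Uniformity under translation by a compact set then follows from the Banach-Steinhaus theorem. The action of $h_t$ on $Y$ can be absorbed into $g$. What remains is an element $h'_t$ that acts only on $V\otimes\Sigma_{2l-2}$ and, in the Weil representation, on $V$. Write $\theta$ in the polarization of $\Hom_E(Y,V)$ given by the two eigenlines of $h_t$. This polarization is stable under $G$ and $h'_t$.

If $l=1$, the nonzero terms of the theta series are together $O(t^{-B}\|g\|^{B'})$ for every $B$. The zero term contributes nothing, as $\xi$ is orthogonal to cusp forms.

Let $l\ge2$, and let conjugation by $h'_t$ define the weights in Lemma \ref{lem:exchange}. Unfolding $\theta$ turns the integral over $[U]$ into a power of $t$ times $(\xi')^\varepsilon(gh'_t)$. Here $\xi'$ is the convolution of $\xi$ with the Schwartz function in the new model. Now let $\gamma$ increase from $\varepsilon$. No vector of weight zero has degree $-\frac12$, and $\ker\ad X$ lies in degrees $\ge0$. So the lemma applies at every jump. Since $\mathfrak r$ has positive weights, the nonconstant Fourier terms along $\mathfrak r$ are together $O(t^{-B}\|g\|^{B'})$ for every $B$. The lemma carries the constant term past the jump.

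After finitely many steps, $U_\gamma$ contains all vectors of positive weight. We are left with a coefficient of a constant term along a parabolic subgroup with Levi factor $\GL_{2l-2}(E)\times G$. The cuspidal support of the Eisenstein series lies in the Siegel Levi subgroup. So this constant term is orthogonal to the cusp forms on $G$, and the required decay follows.

\emph{The Euler product.} Furusawa and Morimoto \cite{fm} show that, for generic $\pi$, the integral
\[\mathcal P(\phi,w)=\int_{[\PGL_2]}\phi_V(h)\cE(h,w)\,dh\]
is not identically zero and satisfies $\mathcal P(\phi,w)=_SL(\pi,\wedge^2\otimes\mu,w)$. The function $\phi_V(hg)$ is bounded by any negative power of the height of $h\in[\PGL_2]$, times a power of $\|g\|$. By Proposition \ref{prop:unfoldU}, we may insert (\ref{eq:operatorU}) into (\ref{eq:IU}) and exchange the integrals when $\re s\gg\re w\gg0$. This gives
\[I(\phi,s,w)=\frac{L^S(\pi\times\sigma,s+\frac12)}{L^S(\sigma,\As\otimes\epsilon,2s+1)L^S(\sigma,\As,2s+2)}\int_{N(F_S)\backslash G(F_S)}\mathcal P(g\phi,w)W_S(g,s)\,dg,\]
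which is the asserted identity.

\emph{Nonvanishing.} Suppose the last integral vanishes for all $f$ and $\Phi$. We may multiply $f$ by any test function on the open $UG$-orbit of $\cL$ in the variety of Lagrangians over $F_S$. So the integral over the fiber above $\cL$ vanishes as well:
\[\int_{\GL(\cL_0)(F_S)}\mathcal P(a\phi,w)f_\cL(a,s)\Phi(x_0a)|\det a|_E^{-m/2}\,da=0.\]
Concentrating $\Phi$ near $x_0$ gives $\mathcal P(\phi,w)f_\cL(1,s)=0$, which is false for suitable data. This completes the proof. \qed

\end{document}
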